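# The optimal locality of Ginsparg–Wilson fermions is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the couplings of a free lattice Dirac operator can decay if it satisfies the Ginsparg–Wilson relation and has no doublers. In every even dimension the answer is Gaussian decay. The obstruction holds for any number of field components and any rapidly decaying Ginsparg–Wilson kernel, and it uses no lattice symmetry other than translations. In particular, it settles the non-ultralocality problem without hypercubic symmetry. Conversely, we construct doubler-free Ginsparg–Wilson operators with Gaussian decay, whereas overlap operators with ultralocal kernels decay only exponentially. We also show that the smallest violation of the canonical relation at range $\ell$ is $e^{-\Theta(\ell^2)}$. In gauge fields we obtain exact solutions whose decay rate diverges as the field strength goes to zero.

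## I. Introduction

By the Nielsen–Ninomiya theorem [1], a local lattice Dirac operator that anticommutes with the chirality matrix has doublers. Ginsparg and Wilson [2] proposed to ask only that the chirally non-symmetric part of the propagator be local. This condition is equivalent to an exact symmetry of the action [3]. It has doubler-free solutions, the best known being the overlap operator [4], whose couplings decay exponentially [5].

The price of this symmetry is a loss of locality. Horváth [6], and in final form Horváth, Balwe and Mendris [7], showed that a doubler-free solution with hypercubic symmetry cannot have finite range. Their proofs depend on that symmetry, and the case with translation invariance alone was noted as unresolved in [8]. Even with the symmetry, these results leave open everything between finite range and exponential decay.

Our aim is to close this gap. The obstruction comes from one chiral block of the Dirac operator. Its kernel is a vector bundle over the Brillouin zone which counts the massless fermions. If the couplings decay fast enough, the Brillouin zone can be moved to imaginary momenta where this bundle is visibly trivial. The argument works down to Gaussian decay, and at that rate we construct solutions from theta functions.

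Section II fixes the setting, reviews earlier work and states the results. Section III treats the chiral blocks and Sect. IV complex momenta, which together give the obstruction in Sect. V. In Sect. VI we construct Gaussian projections, and in Sect. VII we turn them into Dirac operators. Section VIII deals with finite-range approximations, gauge fields and band topology.

## II. Setting and main results

### A. Dirac operators and locality

A translation invariant operator $K$ on $\ell^2(\mathbb Z^d)\otimes\mathbb C^N$ is given by its couplings $K_x\in M_N(\mathbb C)$, or by its symbol
$$K(p)=\sum_{x\in\mathbb Z^d}K_xe^{ip\cdot x},\qquad p\in\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d .$$
It is **ultralocal** of range $\ell$ if $K_x=0$ for $|x|>\ell$, where $|x|$ is the Euclidean norm. Its **Gaussian rate** is
$$\alpha(K)=\liminf_{|x|\to\infty}\frac{-\log\|K_x\|}{|x|^2},$$
and $K$ is called **Gaussian** if $\alpha(K)>0$. Ultralocal operators have $\alpha=\infty$. The letters $c,C$ denote positive constants that may change from line to line.

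For Dirac operators, $d\ge2$ is even. The chirality matrix $\gamma$ is a Hermitian involution on $\mathbb C^N$, with eigenspaces $E_\pm$ of dimensions $N_\pm\geq1$ and eigenprojections $P_\pm$. A **Ginsparg–Wilson operator** is a smooth symbol $D$ with two properties:

- **Chiral symmetry.** For some smooth symbol $R$,
$$\gamma D+D\gamma=2D\gamma RD. \tag{1}$$
- **Isolated nodes.** $D(p)$ is invertible outside a finite set of momenta, the nodes.

Smoothness means that the couplings decay faster than every power, which is weaker than the usual exponential locality. We call $D$ **$\gamma$-Hermitian** if $D^*=\gamma D\gamma$, and **canonical** if in addition $R=1/2$. The $\gamma$-Hermitian solutions of (1) with $R=1/2$ are exactly the operators $1+\gamma H$ with $H$ a Hermitian involution.

Let $S=S_+\oplus S_-$ be the spinor space of dimension $2^{d/2}$, with Hermitian Dirac matrices $\gamma_\mu$ and chirality matrix $\gamma_S$. We call $D$ **doubler-free** if its only node is $p=0$ and
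$$D(p)=\begin{pmatrix} i\sum_\mu\gamma_\mu p_\mu+O(|p|^2)&O(|p|)\\ O(|p|)&M+O(|p|)\end{pmatrix},\qquad M\text{ invertible}. \tag{2}$$
The blocks refer to a $\gamma$-invariant splitting $\mathbb C^N=S\oplus\mathbb C^{N'}$ with $\gamma|_S=\gamma_S$. The second summand describes auxiliary heavy fields and may be absent. More generally, every Ginsparg–Wilson operator has a **net chirality** $\chi(D)\in\mathbb Z$, which counts its nodes with signs. We define it in Sect. III and show there that it equals $\pm1$ in the doubler-free case.

We ask:

1. Can a doubler-free Ginsparg–Wilson operator be ultralocal if hypercubic symmetry is dropped or heavy fields are added?
2. What is the fastest possible decay of its couplings?
3. How accurately can (1) be satisfied at a given range?

### B. Review of known bounds

Question 1 has a negative answer when $N=2^{d/2}$, $D$ is hypercubic symmetric and $R$ decays exponentially [7]. For earlier results see [6], and also [9] together with [8]. On the constructive side, the decay rate of the overlap operator can be improved by a good choice of its ultralocal kernel [10]. By a theorem of Bezrukavnikov and Kapustin [11], no such choice gives decay faster than every exponential.

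Closely related obstructions are known in band theory. Ultralocal projections have vanishing Chern classes [11, 12], and so do analytic bundles defined by polynomial equations [13, 14]. Combined with our Sect. III, the latter result would already answer Question 1. The syzygy argument of Dubail and Read [13, 14] is used below in an analytic form. These algebraic results do not apply to operators of infinite range.

Gaussian hopping is known to allow a flat Chern band in two dimensions [15]. For a canonical operator we need more, namely that the orthogonal projection itself be Gaussian. Whether a topologically non-trivial projection can decay faster than every exponential was left open in [11].

### C. Results

Put $\theta(\kappa)=\sum_{n\in\mathbb Z}e^{-\kappa n^2}$ and define $\kappa_d$ by $\theta(\kappa_d)^d=2$. For example, $\kappa_2\approx1.58$ and $\kappa_4\approx2.36$.

**Theorem II.1.** *Every Ginsparg–Wilson operator with $\chi(D)\neq0$ satisfies*
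$$\alpha(D)\le\min(N_+,N_-)\,\kappa_d .$$
*In particular, no doubler-free Ginsparg–Wilson operator is ultralocal or decays faster than every Gaussian.*

For a four-component fermion in four dimensions, this rules out $\|D_x\|\le Ce^{-4.72|x|^2}$. The theorem is proved in Sect. V. It answers Question 1, and together with the next theorem it answers Question 2.

**Theorem II.2.** *In every even dimension there exist*

1. *a Gaussian, doubler-free, canonical Ginsparg–Wilson operator with finitely many heavy fields;*
2. *a Gaussian, doubler-free, $\gamma$-Hermitian Ginsparg–Wilson operator with exactly $2^{d/2}$ components, for which $R$ is a positive scalar symbol with exponentially decaying couplings.*

*For any $k\geq2$ they can be chosen arbitrarily $C^k$-close to $D_{\rm ov}\oplus2$ and $D_{\rm ov}$, respectively, and with the same Taylor expansions to order $k$ at $p=0$. Here $D_{\rm ov}$ is the free overlap operator.*

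The proof is in Sect. VII. For Question 3, let $D$ be $\gamma$-Hermitian and put $H=\gamma(D-1)$. Its **defect** is
$$\varepsilon(D)=\sup_p\|\gamma D+D\gamma-D\gamma D\|=\sup_p\|H^2-1\| .$$
We call $D$ an **approximate solution** if $\varepsilon(D)<1$ and the exact solution $1+\gamma\operatorname{sgn}H$ is doubler-free. The last condition excludes doublers hidden by a mass as small as the defect.

**Theorem II.3.** *Every approximate solution of range $\ell\geq1$ has $\varepsilon(D)\ge e^{-C\ell^2}$, where $C$ depends only on $d$ and $N$. For $N$ and $\gamma$ as in Theorem II.2(1) and all large $\ell$, there is an approximate solution of range $\ell$ with $\varepsilon(D)\le e^{-c\ell^2}$.*

This is shown in Sect. VIII A.

## III. The chiral blocks

Following [3, 16], put $\hat\gamma=\gamma(1-2RD)$. Then (1) reads
$$\gamma D=-D\hat\gamma . \tag{3}$$
Away from the nodes $\hat\gamma=-D^{-1}\gamma D$, so $\hat\gamma^2=1$ everywhere by continuity. The ranges of $\hat P_\pm=(1\pm\hat\gamma)/2$ are therefore complementary smooth vector bundles $\hat E_\pm$ over $\mathbb T^d$. By (3),
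$$P_\pm D=D\hat P_\mp . \tag{4}$$
Thus $D$ is the direct sum of two **chiral blocks** $D_\pm\colon\hat E_\mp\to E_\pm$.

Trivialize $\hat E_-$ on a small ball around a node. On the boundary sphere $D_+$ is invertible and defines an element of $\pi_{d-1}(GL_\infty(\mathbb C))\cong\mathbb Z$. We define $\chi(D)$ as the sum of these integers over all nodes.

Let $\beta\in K^0(\mathbb T^d)$ be the pullback of a generator of $\widetilde K^0(S^d)$ under a map of degree one. It has infinite order, because its Chern character generates $H^d(\mathbb T^d;\mathbb Z)$.

**Lemma III.1.** *We have $[\hat E_-]-[E_+]=\pm\chi(D)\beta$. If $D$ is doubler-free, then $\chi(D)=\pm1$.*

*Proof.* The map $D_+$ is an isomorphism outside the balls. By the difference construction [17], $[\hat E_-]-[E_+]$ is then the sum of the relative classes on the individual balls. Each of these is the local integer times $\pm\beta$, with a common sign.

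Now assume (2). On $\ker D(0)=S$ we have $\hat\gamma(0)=\gamma$, so $\ker D_+(0)=S_-$. The range of $D_+(0)$ is $E_+\cap\mathbb C^{N'}$, which has the complement $S_+$ in $E_+$. If $v(p)$ is a smooth section of $\hat E_-$ with $v(0)\in S_-$, the $S$-component of $D(p)v(p)$ is $i\sum\gamma_\mu p_\mu v(0)+O(|p|^2)$.

Hence, in a suitable frame, $D_+$ again has the form (2), with upper left block $i\sum\gamma_\mu p_\mu\colon S_-\to S_+$ up to $O(|p|^2)$. Eliminating the off-diagonal blocks changes this block only by $O(|p|^2)$. On a small sphere, $D_+$ is thus homotopic to the direct sum of Clifford multiplication and a constant. Clifford multiplication represents a generator [17]. ∎

We assumed only that $R$ is smooth. The next lemma supplies the analyticity that we need.

**Lemma III.2.** *If $D$ is real analytic, so is $\hat\gamma$.*

*Proof.* By (3), $(\det D)\hat\gamma=-\operatorname{adj}(D)\gamma D$. So each entry $u$ of $\hat\gamma$ is smooth and satisfies $fu=g$ with $f,g$ analytic and $f\not\equiv0$. Taylor expansion at any point shows that $f$ divides $g$ as a formal power series. Ideals in the Noetherian local ring of convergent power series are closed in the adic topology, by Krull's intersection theorem. Hence $g=fh$ with $h$ convergent. Then $u=h$ on the dense set where $f\ne0$, and so in a full neighbourhood of the point. ∎

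## IV. Introducing complex momenta

In this section $d$ is arbitrary. Let $X=\mathbb C^d/2\pi\mathbb Z^d$. It is the union of the tori $T_y=\{p+iy: p\in\mathbb T^d\}$, $y\in\mathbb R^d$, each of which we identify with $\mathbb T^d$.

**Lemma IV.1.**

1. *For Gaussian $K,L$ we have $\alpha(K+L)\ge\min(\alpha(K),\alpha(L))$ and $\alpha(KL)^{-1}\le\alpha(K)^{-1}+\alpha(L)^{-1}$. In particular, an $m\times m$ minor of $K$ has rate at least $\alpha(K)/m$.*
2. *$K$ is Gaussian if and only if it extends holomorphically to $X$ with $\|K(p+iy)\|\le Ce^{C|y|^2}$.*

*Proof.* The statement on sums is clear. For products use
$$\frac{|x+x'|^2}{a+b}\le\frac{|x|^2}a+\frac{|x'|^2}b$$
with $a>1/\alpha(K)$ and $b>1/\alpha(L)$. In (2), the growth bound follows from $|x||y|\le\kappa|x|^2+|y|^2/(4\kappa)$ with $0<\kappa<\alpha(K)$. Conversely, computing Fourier coefficients on $T_y$ gives $\|K_x\|\le Ce^{C|y|^2+x\cdot y}$, and we take $y=-x/(2C)$. ∎

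### A. A torus without zeros

The following lemma is the source of the Gaussian threshold. It combines the maximal term method of Wiman and Valiron with the lopsidedness criterion from the theory of amoebas [18].

**Lemma IV.2.** *Let $f\ne0$ be a scalar symbol and $\kappa_d<\kappa<\alpha(f)$. Then there is $x_0$ with $f_{x_0}\ne0$ such that $f$ has no zero on $T_y$ for $y=-2\kappa x_0$. On this torus*
$$|f|\ge\bigl(2\theta(\kappa)^{-d}-1\bigr)|f(0)| .$$

*Proof.* The numbers $|f_x|e^{\kappa|x|^2}$ tend to zero, so they attain a maximum $B>0$ at some $x_0$. On $T_y$ the term with index $x$ has modulus
$$|f_x|e^{2\kappa x_0\cdot x}\le Be^{\kappa|x_0|^2}e^{-\kappa|x-x_0|^2},$$
with equality for $x=x_0$. Subtracting all other terms from this one gives
$$|f|\ge Be^{\kappa|x_0|^2}\bigl(2-\theta(\kappa)^d\bigr)>0 .$$
Finally, $|f(0)|\le B\,\theta(\kappa)^d$. ∎

### B. Moving between tori

The kernel of a holomorphic matrix need not be a vector bundle on the region between two tori. Its K-theory class nevertheless does not change. This is an analytic version of the argument in [13, 14].

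We use three standard facts [19]. Kernels of maps of coherent analytic sheaves are coherent. A coherent sheaf on a Stein manifold is generated, over any compact subset, by finitely many global sections (Cartan's Theorem A). Over the ring of convergent power series in $d$ variables, the $d$-th syzygy of a finitely generated module is free.

**Proposition IV.3.** *Let $A$ be a holomorphic $m\times N$ matrix on $X$, and let $\mathcal K$ be the kernel sheaf of $A\colon\mathcal O^N\to\mathcal O^m$. If $\mathcal K$ is locally free near $T_0$ and near $T_y$, then the resulting vector bundles on these tori have the same class in $K^0(\mathbb T^d)$.*

*Proof.* The tubes $\{|\operatorname{Im}p|<\rho\}\subset X$ are Stein, and each is relatively compact in every larger one. Apply Theorem A $d$ times on a decreasing sequence of tubes of radius greater than $|y|$. On the last tube we obtain an exact sequence
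$$0\to\mathcal F\to\mathcal O^{r_{d-1}}\to\dots\to\mathcal O^{r_0}\to\mathcal K\to0$$
in which $\mathcal F$ is locally free. Near $T_0$ and $T_y$ all its terms are locally free, so it restricts to exact sequences of vector bundles on both tori. On each of them
$$[\mathcal K]=(-1)^d[\mathcal F]+\sum_j(-1)^jr_j .$$
The restrictions of $\mathcal F$ to $T_0$ and $T_y$ are isomorphic, because the tori $T_{ty}$, $0\le t\le1$, lie in the tube. ∎

## V. Proof of Theorem II.1

Suppose first that $\alpha(D)>N_-\kappa_d$. Regard $A=P_-D$ as an $N_-\times N$ matrix. It is holomorphic on $X$ by Lemma IV.1. Let $\mathcal K$ be its kernel sheaf.

By Lemma III.2, $\hat\gamma$ extends holomorphically to a thin tube around $T_0$. The identities $\hat\gamma^2=1$ and $A=D\hat P_+$ persist there. Since $\det D\not\equiv0$, multiplication by $D$ is injective on holomorphic germs. Hence $\mathcal K=\ker\hat P_+$ near $T_0$. In particular, $\mathcal K$ is locally free there and restricts to $\hat E_-$, also at the nodes.

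Because $D$ is invertible somewhere, some maximal minor $f$ of $A$ is not identically zero. By Lemma IV.1, $\alpha(f)\ge\alpha(D)/N_->\kappa_d$. By Lemma IV.2, $f$ has no zero on some torus $T_y$. Near that torus the equation $Av=0$ determines $N_-$ coordinates of $v$ in terms of the others, so $\mathcal K$ is free there.

Proposition IV.3 now gives $[\hat E_-]=[E_+]$, and Lemma III.1 gives $\chi(D)=0$.

If instead $\alpha(D)>N_+\kappa_d$, the same argument with $A=P_+D$ shows that $[\hat E_+]=[E_-]$. Since $\hat E_+\oplus\hat E_-$ is trivial, again $\chi(D)=0$. ∎

**Remark V.1.** No finite degree of differentiability of $R$ would suffice. For $k\geq2$, let $w=\bigl(\sum_\mu(1-\cos p_\mu)\bigr)^k$. The operator $D=i\sum_\mu\gamma_\mu\sin p_\mu+w$ is ultralocal and doubler-free. It satisfies (1) with $R=w/(w^2+\sum_\mu\sin^2p_\mu)$, which is of class $C^{2k-3}$.

## VI. Gaussian projections

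From now on, projections are orthogonal. The usual way to obtain a projection is to normalize a vector, but the complex zeros of the norm then destroy Gaussian decay. We avoid all divisions by completing a vector of theta functions to a unit vector.

### A. A partition of unity

Let $\vartheta(t)=\sum_{n\in\mathbb Z}e^{-\pi n^2}e^{int}$. The proof of the next lemma follows Daubechies' construction of wavelet filters [20], a Bézout identity followed by a spectral factorization. Here there are infinitely many zeros.

**Lemma VI.1.** *There is a scalar Gaussian symbol $a$ in one variable such that, for real $t$,*
$$|a(t)|^2\vartheta(t)+|a(t+\pi)|^2\vartheta(t+\pi)=1 .$$

*Proof.* By Jacobi's triple product, $\vartheta(t)$ is a positive multiple of $\Theta(\cos t)$, where
$$\Theta(u)=\prod_{n\ge1}\Bigl(1+\frac u{u_n}\Bigr),\qquad u_n=\cosh\bigl((2n-1)\pi\bigr).$$
We have $u_1>11$ and $u_{n+1}>100u_n$, so $\log\Theta(r)=O(\log^2r)$ as $r\to\infty$. Put
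$$c_n=\frac12\prod_{j\ne n}\Bigl(1-\frac{u_n^2}{u_j^2}\Bigr)^{-1},\qquad g(u)=\sum_nc_n\prod_{j\ne n}\Bigl(1-\frac u{u_j}\Bigr).$$
Then $c_1\ge1/2$ and $|c_n|\le10^{3-3n}$. We claim that
$$\Theta(u)g(u)+\Theta(-u)g(-u)=1 . \tag{5}$$
If all indices are restricted to $n,j\le J$, this is the partial fraction expansion of $\prod_{n\le J}(1-u^2/u_n^2)^{-1}$ with denominators cleared. The bounds on $c_n$ hold uniformly in $J$, so (5) follows by dominated convergence.

The function $g$ is real entire, with $|g(u)|\le2\Theta(|u|)$. It is positive on $[-1,1]$, since there
$$\frac{g(u)}{\Theta(-u)}=\sum_n\frac{c_n}{1-u/u_n}\ge0.45-0.003 .$$

As $g$ has order zero, Hadamard's theorem gives $g(u)=g(0)\prod_j(1-u/w_j)$. Jensen's formula at radius $r^2$ shows that only $O(\log r)$ of the zeros $w_j$ have modulus at most $r$. No zero lies in $[-1,1]$, so we can write $w_j=(z_j+z_j^{-1})/2$ with $|z_j|>1$. Then $|z_j|\ge|w_j|$, and the family $(z_j)$ is invariant under complex conjugation.

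Hence $h(z)=\prod_j(1-z/z_j)$ is real entire, and $\log|h(z)|\le C\log^2(2+|z|)$. By Lemma IV.1(2), $h(e^{it})$ is Gaussian. From
$$\Bigl(1-\frac{e^{it}}{z_j}\Bigr)\Bigl(1-\frac{e^{-it}}{z_j}\Bigr)=(1+z_j^{-2})\Bigl(1-\frac{\cos t}{w_j}\Bigr)$$
we see that $|h(e^{it})|^2$ is a positive multiple of $g(\cos t)$. By (5), a multiple of $h(e^{it})$ is the required $a$. ∎

### B. The generating example

**Proposition VI.2.** *On $\mathbb T^2$ there is a Gaussian $8\times8$ projection of rank one with Chern number $\pm1$.*

*Proof.* Put $s=p_1/2\pi$ and, for $j=0,1$,
$$\psi_j(p)=\sum_{n\in\mathbb Z}e^{-2\pi(s-n-j/2)^2}e^{inp_2}.$$
These functions are $2\pi$-periodic in $p_2$ and are multiplied by $e^{ip_2}$ under $p_1\mapsto p_1+2\pi$. They are Zak transforms of a Gaussian, and their squared norm factorizes, as is known from Gabor analysis [21]. Indeed, $(j,n,n')\mapsto(k,l)=(n-n',\,n+n'+j)$ is a bijection onto $\mathbb Z^2$. Together with Poisson summation this gives
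$$|\psi_0|^2+|\psi_1|^2=\sum_{k,l}e^{-\pi(2s-l)^2}e^{-\pi k^2}e^{ikp_2}=\vartheta(2p_1)\,\vartheta(p_2). \tag{6}$$

Define $\Psi(p)\in\mathbb C^8$ by
$$\Psi_{jkl}(p)=e^{ilp_1/2}\,a(2p_1+k\pi)\,a(p_2+l\pi)\,\psi_j\Bigl(p_1+\frac{k\pi}2,\;p_2+l\pi\Bigr),\qquad j,k,l\in\{0,1\}.$$
By (6) and Lemma VI.1, $|\Psi(p)|=1$ for real $p$. Moreover,
$$\Psi(p_1+2\pi,p_2)=e^{ip_2}\Psi(p),\qquad\Psi(p_1,p_2+2\pi)=\Psi(p).$$
Therefore $P(p)=\Psi(p)\Psi(\bar p)^*$ is entire and periodic, and it is a rank one projection for real $p$. Its range has clutching function $e^{ip_2}$ and hence Chern number $\pm1$. For bounded $\operatorname{Re}p$, every factor of $\Psi$ is bounded by $Ce^{C|\operatorname{Im}p|^2}$. So $P$ is Gaussian by Lemma IV.1(2). ∎

**Corollary VI.3.** *Every class in $K^0(\mathbb T^d)$ has the form $[\operatorname{ran}P]+n$ with $P$ a Gaussian projection and $n\in\mathbb Z$.*

*Proof.* These classes form a subring, since Gaussian projections are closed under direct sums, complements and tensor products. By the Künneth theorem, $K^*(\mathbb T^d)$ is an exterior algebra on $d$ odd generators. So $K^0(\mathbb T^d)$ is generated as a ring by line bundles of Chern number $\pm1$ pulled back from the coordinate two-tori. Proposition VI.2 provides them. ∎

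### C. Approximation

We still have to control the position and shape of the nodes. For this we conjugate by ultralocal unitaries, which does not lower the Gaussian rate. Apart from the statement on Taylor coefficients, the next lemma and its proof are those of [22, Sect. 3.5] for loop groups.

**Lemma VI.4.** *Let $W$ lie in the identity component of $C^k(\mathbb T^d,SU(N))$. Then $W$ is a $C^k$-limit of $SU(N)$-valued trigonometric polynomials that agree with $W$ to order $k$ at $p=0$.*

*Proof.* Let $e_{ij}$ be the matrix units. Call $Y$ elementary if it is a constant unitary conjugate of
$$\zeta e^{ip\cdot x}e_{12}-\bar\zeta e^{-ip\cdot x}e_{21},\qquad\zeta\in\mathbb C,\ x\in\mathbb Z^d .$$
Then $Y^3=-|\zeta|^2Y$, so $e^{tY}$ is a trigonometric polynomial for each real $t$.

Adding the elements for $(\zeta,x)$ and $(\bar\zeta,-x)$ gives $2\operatorname{Re}(\zeta e^{ip\cdot x})(e_{12}-e_{21})$. The conjugates of $e_{12}-e_{21}$ span $\mathfrak{su}(N)$. Hence the elementary $Y$ span a dense subspace of $C^k(\mathbb T^d,\mathfrak{su}(N))$. By the Lie product formula, every exponential is a $C^k$-limit of products of elementary exponentials. Exponentials generate the identity component, which proves density.

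The $k$-jets at $0$ of maps into $SU(N)$ form a finite-dimensional Lie group. Choose elementary $Y_1,\dots,Y_q$ whose jets are a basis of its Lie algebra. By the inverse function theorem, every jet near the identity is the jet of $\prod_ie^{t_iY_i}$ with small $t_i$. Multiplying a close approximant of $W$ by such a product corrects its jet. ∎

**Proposition VI.5.** *For every smooth projection $Q$ on $\mathbb T^d$ there is a constant diagonal projection $Q'$ with the following property. For each $k$, $Q\oplus Q'$ is a $C^k$-limit of Gaussian projections that agree with it to order $k$ at $p=0$.*

*Proof.* By Corollary VI.3 there is a Gaussian projection $P_0$ whose class differs from that of $Q$ by an integer. Add constant diagonal projections to both, so that their sizes and classes agree. After adding further ones they are homotopic through projections, by the definition of $K^0$. We keep the name $P_0$ for the enlarged projection.

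The homotopy can be taken smooth in $p$, and it lifts to a path of smooth unitaries starting at $1$. Dividing the path by a continuous root of its determinant, we obtain $Q\oplus Q'=WP_0W^*$ with $W$ as in Lemma VI.4. Now replace $W$ by the approximants from that lemma. ∎

## VII. Proof of Theorem II.2

The free overlap operator [4] on $S$ is
$$D_{\rm ov}=1+\frac{A}{\sqrt{A^*A}},\qquad A=i\sum_\mu\gamma_\mu\sin p_\mu+\sum_\mu(1-\cos p_\mu)-1 .$$
Here $A^*A$ is a strictly positive scalar. The only node is $p=0$, where $D_{\rm ov}=i\sum\gamma_\mu p_\mu+O(|p|^2)$. Since $\gamma_SA$ is Hermitian, $D_{\rm ov}=1+\gamma_S(2Q-1)$ for a smooth projection $Q$.

### A. The canonical operator

Take $Q'$ from Proposition VI.5 and put $\gamma=\gamma_S\oplus(2Q'-1)$. Then
$$D_0:=1+\gamma\bigl(2(Q\oplus Q')-1\bigr)=D_{\rm ov}\oplus2 .$$
Let $k\ge2$, and let $P$ be a Gaussian projection from that proposition at $C^k$-distance at most $\delta$ from $Q\oplus Q'$. The operator
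$$D=1+\gamma(2P-1)$$
is Gaussian and $\gamma$-Hermitian, and it satisfies (1) with $R=1/2$. It agrees with $D_0$ to order $k$ at $0$, so it has the form (2). For $0\ne p\in[-\pi,\pi]^d$,
$$\|D(p)-D_0(p)\|\le C\delta|p|^2,\qquad\|D_0(p)^{-1}\|\le C/|p| . \tag{7}$$
For small $\delta$ it follows that $D(p)$ is invertible for all $p\ne0$. This proves (1).

### B. Removing the heavy fields

Write $D=(D_{ij})_{i,j=1,2}$ with respect to $S\oplus\mathbb C^{N'}$. For small $\delta$, the block $D_{22}$ is uniformly close to $2$. Put
$$\Delta=\det(D_{22}/2),\qquad D_S=D_{11}-D_{12}D_{22}^{-1}D_{21},\qquad D'=\Delta\,D_S .$$
Since $\gamma$ is block diagonal and $D$ is $\gamma$-Hermitian, $\Delta$ is real and $D_S$ is $\gamma_S$-Hermitian. Being close to $1$, $\Delta$ is positive. By Cramer's rule, the entries of $D'$ are polynomials in those of $D$, so $D'$ is Gaussian.

For $p\neq0$ the Schur complement $D_S$ is invertible, with $D_S^{-1}=(D^{-1})_{11}$. The upper left block of $\gamma D^{-1}+D^{-1}\gamma=\gamma$ gives $\gamma_SD_S+D_S\gamma_S=D_S\gamma_SD_S$. Hence
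$$\gamma_SD'+D'\gamma_S=\Delta^{-1}D'\gamma_SD',$$
first for $p\neq0$ and then everywhere by continuity. This is (1) with $R=1/(2\Delta)$. This symbol is real analytic, so its couplings decay exponentially. Finally, $D'$ agrees with $D_{\rm ov}$ to order $k$ at $0$ and tends to it in $C^k$ as $\delta\to0$. This proves (2). ∎

## VIII. Connection to finite-range actions, gauge fields and band topology

### A. Proof of Theorem II.3

*Lower bound.* Let $D$ be an approximate solution of range $\ell$ and defect $\varepsilon$. The operator $1+\gamma\operatorname{sgn}H$ has $\hat\gamma=-\operatorname{sgn}H$. By Lemma III.1, the positive spectral bundle of $H$ is therefore non-trivial.

Let $V$ be its fibre at $p=0$, and write $\det_VZ$ for the determinant of the compression of a matrix $Z$ to $V$. The symbol $f=\det_V(1+H)$ has range at most $N\ell$, and $f(0)\ge1$. Apply Lemma IV.2 with $\kappa=2\kappa_d$. It gives $y$ with $|y|\le\rho:=4\kappa_dN\ell$ such that $|f|\ge c_0$ on $T_y$, where $c_0>0$ depends only on $d$.

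The Fourier coefficients of $H$ and $H^2-1$ are bounded by $\sqrt2$ and $\varepsilon$, respectively. So on the tube $|\operatorname{Im}p|\le\rho$,
$$\|H\|\le e^{C_1\ell^2},\qquad\|H^2-1\|\le\varepsilon e^{C_1\ell^2},$$
with $C_1=C_1(d,N)$.

Suppose that $\varepsilon<e^{-C_2\ell^2}$ for a sufficiently large $C_2(d,N)$. The binomial series for $(1+(H^2-1))^{-1/2}$ then extends $\operatorname{sgn}H$ to a continuous involution on the tube, with
$$\|\operatorname{sgn}H-H\|\le\varepsilon e^{2C_1\ell^2}.$$
Expanding the determinant, and increasing $C_2$ if necessary, we get $|\det_V(1+\operatorname{sgn}H)-f|<c_0$. Thus $1+\operatorname{sgn}H$ is injective on $V$ at every point of $T_y$, and it trivializes the $+1$ eigenbundle there. By homotopy invariance this bundle is also trivial on $T_0$, a contradiction.

*Upper bound.* Take $D=1+\gamma H$ from Theorem II.2(1), and let $Z$ be the part of $H$ with $|x|>\ell$. The symbol
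$$H^{(\ell)}=H-Z+Z(0)+\sum_\mu\partial_\mu Z(0)\sin p_\mu$$
is Hermitian and has range $\ell$. It agrees with $H$ to first order at $0$, so
$$\|H^{(\ell)}(p)-H(p)\|\le Ce^{-c\ell^2}|p|^2 .$$
For large $\ell$ the same bound holds for $\operatorname{sgn}H^{(\ell)}-H$. As in (7), $1+\gamma\operatorname{sgn}H^{(\ell)}$ is then doubler-free. So $1+\gamma H^{(\ell)}$ is an approximate solution with defect at most $Ce^{-c\ell^2}$. ∎

### B. Gauge fields

A lattice gauge field defines unitary covariant translations $U_1,\dots,U_d$. As in [5], we impose the admissibility condition $\|U_\mu U_\nu-U_\nu U_\mu\|\le\epsilon$, which bounds the field strength in lattice units.

**Proposition VIII.1.** *Let $D$ be as in Theorem II.2(1). For all small $\epsilon$ there is a gauge covariant, $\gamma$-Hermitian solution $D[U]$ of (1) with $R=1/2$, equal to $D$ for the trivial field, whose matrix elements satisfy*
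$$\|D[U]_{x,x'}\|\le Ce^{-c|x-x'|^2}+e^{-c\sqrt{\log(1/\epsilon)}\,|x-x'|}.$$
*The constants do not depend on $\epsilon$, the gauge group or the field.*

*Proof.* Write $D=1+\gamma H$ and $U^x=U_1^{x_1}\cdots U_d^{x_d}$. Let $H[U]$ be the Hermitian part of $\sum_xH_x\otimes U^x$. Its matrix elements are bounded by $Ce^{-c|x-x'|^2}$. Reordering factors gives
$$\|U^xU^{x'}-U^{x+x'}\|\le d\epsilon|x||x'|,\qquad\|(U^x)^*-U^{-x}\|\le d\epsilon|x|^2 .$$

For an operator $K$, let $K^{(x)}$ be the part that displaces by $x$. The norm $\|K\|_\lambda=\sum_xe^{\lambda|x|}\|K^{(x)}\|$ is submultiplicative. Since $H$ is a Gaussian Hermitian involution, the estimates above give
$$\|H[U]\|_\lambda\le Ce^{C\lambda^2},\qquad\|H[U]^2-1\|_\lambda\le C\epsilon e^{C\lambda^2}.$$
Take $\lambda=c\sqrt{\log(1/\epsilon)}$ with $c$ small. For small $\epsilon$ the binomial series converges in this norm, and $\|\operatorname{sgn}H[U]-H[U]\|_\lambda\le C\sqrt\epsilon\le1$. Put $D[U]=1+\gamma\operatorname{sgn}H[U]$. ∎

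No overlap operator with a fixed ultralocal kernel satisfies such a bound, since already in the free field it cannot decay faster than every exponential [11].

### C. Bands and quantum walks

The same threshold applies to Fermi projections and to translation invariant quantum walks, that is, unitary symbols. Here $d$ is arbitrary.

**Corollary VIII.2.**

1. *A projection $P$ of rank $r$ with $\alpha(P)>r\kappa_d$ has trivial range. If $\mathcal TP(p)\mathcal T^{-1}=P(-p)$ for an antiunitary $\mathcal T$ with $\mathcal T^2=\pm1$, the trivialization can be chosen to respect $\mathcal T$.*
2. *An $N\times N$ unitary symbol $W$ with $\alpha(W)>\tfrac12N(N+1)\kappa_d$ is homotopic to a diagonal matrix of shifts.*

*Proof.* (1) Let $V=\operatorname{ran}P(0)$. Lemma IV.2, applied to $\det_VP$, gives a torus $T_y$ on which $v\mapsto P(p+iy)v$ is a trivialization by $V$. In the symmetric case, $V$ is $\mathcal T$-invariant and $\mathcal TP(p+ity)\mathcal T^{-1}=P(-p+ity)$ for real $t$. So both the trivialization and the homotopy back to $T_0$ respect $\mathcal T$.

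(2) We may assume $W(0)=1$. Apply Lemma IV.2 to the product of the $N$ leading principal minors. On the resulting torus $W$ has a continuous triangular factorization. It is therefore homotopic there to a diagonal matrix of nowhere vanishing functions, each of which is homotopic to some $e^{ip\cdot x}$. Since $W(p)W(\bar p)^*=1$, the symbol is invertible on all of $X$, so its homotopy class is the same on $T_0$. Polar decomposition turns a homotopy of invertible symbols into a unitary one. ∎

Part (1) covers the three-dimensional $\mathbb Z_2$ topological insulator. In the other direction, Corollary VI.3 gives Gaussian Chern insulators in every dimension $d\ge2$, which answers the question in [11]. For odd $d\ge3$, let $P$ be a Gaussian projection on $\mathbb T^{d-1}$ whose class is $\beta$ up to an integer. Then $1-P+e^{ip_d}P$ is a Gaussian walk with top winding number $\pm1$.

## IX. Outlook

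We have shown that Gaussian decay is the fastest decay compatible with exact lattice chiral symmetry and the absence of doublers, and that it is attained. Three refinements remain open.

First, we have not determined the best constant in the exponent. Neither the bound in Theorem II.1 nor the rate and number of heavy fields in Theorem II.2 has been optimized.

Second, our operators agree with the hypercubic symmetric overlap operator to any prescribed order at $p=0$, but the construction does not make them exactly hypercubic symmetric. We do not know whether, in four dimensions, Gaussian decay can be combined with that symmetry, or with $R=1/2$ and only four components.

Third, Theorem II.1 restricts every gauge covariant operator through its free limit, while Proposition VIII.1 gives Gaussian decay only up to an exponential tail controlled by the field strength. Whether this tail can be removed for all admissible fields is open.
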